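\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the time to absorption in $\Lambda$-genealogies\\ under selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time back to the most recent common ancestor of $n$ individuals in a $\Lambda$-Wright--Fisher population with finitely many types, mutation, and frequency-independent selection of arbitrary strength. As $n\to\infty$ we obtain a law of large numbers and a central limit theorem, in which selection lowers the rate of decay of the lineages by the drift load of the population. An integral test on $\Lambda$ alone decides whether every non-trivial selection scheme delays the common ancestor by an unbounded amount, or none does. The proofs follow the reproductive value of a declining family forwards in time.\\[2pt]
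{\em AMS 2020 subject classification:} 60J90 (primary), 60F05, 92D15 (secondary)\\
{\em Keywords:} coalescents, selection, most recent common ancestor, drift load, reproductive value, central limit theorem
\end{abstract}

\section{Introduction and main results}

Does natural selection move the common ancestor of a large sample closer to the present? In a neutral population whose members occasionally have a macroscopic number of children, the genealogy is a $\Lambda$-coalescent (Pitman \cite{Pi}, Sagitov \cite{Sa}), and the age of the ancestor is its absorption time. Limit theorems for this time are due to Gnedin, Iksanov and Marynych \cite{GIM} and to Kersting and Wakolbinger \cite{KW}. Under selection the genealogy is entangled with the types, and much less is known. It is widely believed that frequency-independent selection shortens genealogies. For two individuals, two types and binary mergers, this is supported by a weak-selection expansion of Depperschmidt, Greven and Pfaffelhuber \cite{DGP} and by a stochastic comparison of Grieshammer \cite{Gr}. We show that for large samples and a wide class of measures $\Lambda$ the opposite holds, whatever the fitnesses are, and we compute the size of the effect.

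Let $\Lambda$ be a finite, non-zero measure on $(0,1)$. We leave aside atoms at $0$ and $1$, which in the neutral case keep the absorption times bounded. Throughout we write
\[ \nu(dp):=\frac{\Lambda(dp)}{p^2}\ ,\qquad q:=\frac p{1-p}\ . \]
Let $\mathcal T$ be a finite set of types, $Q$ an irreducible matrix of mutation rates on $\mathcal T$, and $w=(w_i)_{i\in\mathcal T}$ a non-negative vector of fitnesses. A population of $N$ individuals evolves as follows (cf.\ \cite{EGT,BLW}). At rate $\nu(dp)$ a {\em $p$-event} occurs: each individual takes part with probability $p$, and a randomly chosen participant, the parent, replaces the other participants by its children. In addition, an individual of type $i$ gives birth at rate $w_i$, and the child replaces a random individual. Types are inherited, and they mutate along the lineages according to $Q$.

We sample $n$ individuals from the population in equilibrium and let $N\to\infty$. The number of their ancestors $t$ time units ago then converges in distribution to a limit $K_n(t)$, and the age of their most recent common ancestor to a limit $\tau_n$ (see Sec.~2). For constant $w$ this is the absorption time of the $\Lambda$-coalescent, which we denote by $\tau_n^0$.

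Let $\lambda$ be the Perron eigenvalue of $A:=Q+\operatorname{diag}(w)$ and $h$ a positive right eigenvector. Then $h_i$ is the reproductive value of type $i$, and $\lambda$ is the mean fitness at which the population would settle if there were no $p$-events. Let $X$ be the random vector of type frequencies of the infinite population in equilibrium. The loss of mean fitness caused by random reproduction,
\[ L:=\lambda-\E[X\cdot w]\ , \]
is known as the {\em drift load}, cf.\ \cite{KMC}. Let $V:=h_I/(X\cdot h)$, where the type $I$ is drawn from $X$. This is the relative reproductive value of a random individual, and $\E[V]=1$. We shall see that
\begin{equation}\label{load}
L=-\int\E\big[\log(1-p+pV)\big]\,\nu(dp)\ .
\end{equation}
Our first result compares $L$ with the neutral rate
\[ \mu:=\int\log\frac1{1-p}\,\nu(dp)\in(0,\infty]\ . \]

\begin{Theo}\label{LLN}
For any $\Lambda$, $Q$ and $w$ we have $0\le L<\mu$, with $L=0$ only for constant $w$, and
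\[ \frac{\tau_n}{\log n}\to\frac1{\mu-L} \]
in probability as $n\to\infty$.
\end{Theo}

For constant $w$ this is Theorem 1 of \cite{KW}. If $\mu<\infty$, then
\begin{equation}\label{rate}
\mu-L=\int\E\big[\log(1+qV)\big]\,\nu(dp)\ ,
\end{equation}
and any difference in fitness prolongs the time to the common ancestor by a factor greater than one. The reason is the following. The lineages that have escaped all $p$-events form an infinite subpopulation whose type composition evolves deterministically. It does not pay the drift load, and so it gains on the whole population at rate $L$. There is no restriction on the strength of selection. In particular the theorem covers selection coefficients above $\mu$, for which the ancestral selection graph \cite{KN} has a transient number of lines \cite{Fo}.

Our second result concerns the fluctuations, and it is informative also for $\mu=\infty$. We assume
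\begin{equation}\label{sigma}
\sigma^2:=\int\Big(\log\frac1{1-p}\Big)^2\,\nu(dp)<\infty\ ,
\end{equation}
which restricts $\Lambda$ only near $1$. Define
\[ g(r):=\int\Big(\log(1+q)-e^{-r}\log(1+qe^r)\Big)\,\nu(dp)\ ,\quad r\in\mathbb R\ . \]
This function depends on $\Lambda$ alone. It is increasing, with $g(0)=0$ and $g(\infty)=\mu$, and it takes the place of the function $\mu-f$ in \cite{KW}. Fix $\kappa$ with $g(\kappa)>L$ and put
\[ b_n:=\int_\kappa^{\log n}\frac{dr}{g(r)-L}\ ,\qquad s_n^2:=\int_\kappa^{\log n}\frac{dr}{(g(r)-L)^3}\ . \]

\begin{Theo}\label{CLT}
Assume \eqref{sigma}. If $\int_1^\infty g(r)^{-3}dr=\infty$, then
\[ \frac{\tau_n-b_n}{s_n}\ \stackrel d\to\ N(0,\hat\sigma^2) \]
as $n\to\infty$. The constant $0<\hat\sigma^2<\infty$ is given in \eqref{hatsigma} and equals $\sigma^2$ for constant $w$. If $\int_1^\infty g(r)^{-3}dr<\infty$, then the sequence $(\tau_n-b_n)$ is tight.
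\end{Theo}

This is precise enough to answer the opening question.

\begin{Theo}\label{delay}
Assume \eqref{sigma}, let $w$ be non-constant, and let $\tau_n$ and $\tau_n^0$ be coupled in any way. If
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{g(r)^2}=\infty\ ,
\end{equation}
then $(\tau_n-\tau_n^0)/d_n\to1$ in probability, where
\[ d_n:=\int_\kappa^{\log n}\frac{L}{g(r)(g(r)-L)}\,dr\ \to\ \infty\ . \]
If \eqref{test} fails, then the sequence $(\tau_n-\tau_n^0)$ is tight.
\end{Theo}

Thus three integrals govern the picture. The times $\tau_n$ are unbounded iff $\int^\infty g^{-1}=\infty$. Selection has an unbounded effect iff $\int^\infty g^{-2}=\infty$, and then it is always a delay. The fluctuations are unbounded iff $\int^\infty g^{-3}=\infty$, and then they are Gaussian. We make no claim about the sign of the effect when \eqref{test} fails, or about small samples.

If there is {\em dust}, that is $\mu_1:=\int p\,\nu(dp)<\infty$, then selection increases the length of the tree as well as its height. Let
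\[ \ell_n:=\int_0^\infty\E[K_n(t);K_n(t)\ge2]\,dt \]
be the expected total branch length, and $\ell_n^0$ its neutral value.

\begin{Prop}\label{length}
Let $\mu_1<\infty$ and $t>0$. Then $K_n(t)/n$ converges in distribution to a limit $R_t$. We have $\E[R_t]=e^{-\mu_1t}$ if $w$ is constant, and $\E[R_t]>e^{-\mu_1t}$ otherwise. In the latter case $\liminf_n\ell_n/\ell_n^0>1$.
\end{Prop}

For the neutral limit in this proposition see M\"ohle \cite{Mo}.

\paragraph{Examples.} (a) For $\Lambda={\rm Beta}(2-\alpha,\alpha)$ the measure $\nu$ is a multiple of $q^{-1-\alpha}dq$. If $0<\alpha<1$, then \eqref{rate} gives $\mu-L=\mu\E[V^\alpha]$, hence
\[ \frac{\tau_n}{\tau_n^0}\to\frac1{\E[V^\alpha]} \]
in probability. For $\alpha=1$ we have $g(r)=r$, so $\tau_n-\log\log n$ is tight under any selection.

(b) If $\mu<\infty$, the factor $\mu/(\mu-L)$ can be arbitrarily large. Take two types with $w=(s,0)$ and $Q_{12}=(1-\varphi)s$, where $0<\varphi<1$. Multiply $Q$ and $w$ by a constant tending to infinity. Every limit law of $X$ is then invariant for the deterministic dynamics, so $X$ concentrates at its fixed point. Next let $Q_{21}\to0$. In the limit $V$ equals $1/\varphi$ with probability $\varphi$ and $0$ otherwise. Thus $\mu-L\to\varphi\int\log(1+q/\varphi)\,\nu(dp)$, which vanishes as $\varphi\to0$. For the Beta measures with $\alpha<1$ the time to the ancestor is multiplied by $\varphi^{\alpha-1}>1$. In the classical theory of background selection, with binary mergers, it is multiplied by $\varphi<1$, see \cite{CMC}.

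(c) Let $\Lambda(dp)=(1+\log\frac1p)^{-\gamma}dp$ with $0<\gamma<1$. Formula \eqref{gprime} below gives $g'(r)\sim r^{-\gamma}$. Hence $\tau_n\sim\frac{1-\gamma}\gamma(\log n)^\gamma$ in probability, the order conjectured in \cite{KW} for the neutral case. The delay is unbounded iff $\gamma\ge1/2$, and for $\gamma>1/2$
\[ d_n\sim L\,\frac{(1-\gamma)^2}{2\gamma-1}\,(\log n)^{2\gamma-1}\ . \]
The fluctuations are unbounded iff $\gamma\ge2/3$.\qed

\medskip
We now describe the method. The neutral results in \cite{KW} rest on an approximation of the logarithm of the block-counting process by a subordinator with drift, which goes back to Kersting, Schweinsberg and Wakolbinger \cite{KSW}. Under selection the number of ancestors is not a Markov process, so we work forwards in time. We split the population at random into two families. One of them declines, and $\tau_n$ is essentially the time at which its frequency reaches $1/n$. For two types without mutation, such boundary behaviour has been studied by Foucart \cite{Fo}, Griffiths \cite{Gri} and, by comparison with L\'evy processes, Cordero, Hummel and V\'echambre \cite{CHV}.

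As is customary for multitype branching processes (see also \cite{BE}), we weigh individuals by their reproductive values. Then the deterministic action of mutation and selection leaves the share of each family unchanged. The logarithm of the declining family becomes a L\'evy process with a state-dependent drift, perturbed by the integrated mean fitness of the population. Sec.~2 provides the ergodic theorem that controls this perturbation, and Sec.~3 contains the approximation. The main results are derived in Sec.~4. The letters $C,c$ denote positive constants whose values may change from line to line.

\section{An ergodic theorem for the type frequencies}

We mark each individual alive at time $0$ independently with probability $u\in(0,1)$, and let the marks be inherited. Let $X_t(i)$ be the frequency of type $i$ and $Z_t(i)$ the frequency of marked individuals of type $i$. We regard $X_t$, $Z_t$ and the unit vectors $e_i$ as row vectors, and write $|z|:=\sum_i|z_i|$.

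Let $\Psi$ be a Poisson point process on $(0,\infty)\times(0,1)^2$ with intensity $dt\,\nu(dp)\,dU$, and let $\tilde\Psi$ be its compensated version. Divide $(0,1)$ into consecutive intervals of lengths $X_{t-}(i)$, and the $i$th of these into two parts of lengths $Z_{t-}(i)$ and $X_{t-}(i)-Z_{t-}(i)$. The position of $U$ determines the type $i$ of the parent and the indicator $\chi$ that it is marked. We write $\E_U$ for integration over $U$. The infinite population is described by
\begin{equation}\label{SDE}
\begin{split}
dX_t&=\big(X_tA-(X_t\cdot w)X_t\big)\,dt+\int p\,(e_i-X_{t-})\,\tilde\Psi(dt,dp,dU)\ ,\\
dZ_t&=\big(Z_tA-(X_t\cdot w)Z_t\big)\,dt+\int p\,(\chi e_i-Z_{t-})\,\tilde\Psi(dt,dp,dU)\ .
\end{split}
\end{equation}
Both integrands have $\E_U$-mean zero, so in the dust case $\tilde\Psi$ may be replaced by $\Psi$.

We use the following standard facts. The system \eqref{SDE} has a pathwise unique solution, which is a Feller process with a well-posed martingale problem. (The Yamada--Watanabe argument of \cite{LP} applies to the endpoints of the above intervals, because an event moves them by the increasing map $y\mapsto(1-p)y+p1_{\{U\le y\}}$; cf.\ also \cite{GS}.) By convergence of the generators, this solution is the weak limit of the frequency processes of the finite populations, cf.\ \cite{EGT}. It is also the weak limit, as $\eps\to0$, of the processes obtained by discarding the events with $p<\eps$.

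Let $(P_t)$ be the semigroup of $X$, and let $x^*$ be the positive left Perron eigenvector of $A$ with $|x^*|=1$. The proof of the next result follows the coupling scheme of Hairer, Mattingly and Scheutzow \cite{HMS}. For two types, convergence to equilibrium is studied by duality in \cite{CV}.

\begin{Prop}\label{erg}
For all $x,x'$, $t\ge0$ and all functions $\varphi$ with Lipschitz constant $1$,
\[ |P_t\varphi(x)-P_t\varphi(x')|\le Ce^{-ct}\ . \]
Consequently $(P_t)$ and $P_1$ have the same unique invariant distribution $\pi$. Its support contains $x^*$.
\end{Prop}

\begin{proof}
We discard the events with $p<\eps$ and obtain constants that do not depend on small $\eps$. Then $X$ jumps finitely often on bounded intervals, and in between it follows the flow $x\mapsto xe^{tA}/|xe^{tA}|$.

(i) For each $\eta>0$ there are an integer $T$ and $c>0$ such that
\begin{equation}\label{access}
\P_x(|X_T-x^*|\le\eta)\ge c\quad\text{for all }x\ .
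\end{equation}
Indeed, by the Perron--Frobenius theorem the flow is within $\eta/2$ of $x^*$ at some time $T$, uniformly in $x$. Condition on the absence of events with $p\ge p_1$ up to time $T$, which has positive probability. The martingale part of $X$ then has second moment at most $CT\Lambda((0,p_1))$. For small $p_1$, Doob's and Gronwall's inequalities give \eqref{access}.

(ii) Couple two copies $X,X'$, started in $x,x'$, by using the same times and sizes of events. Let the types of the two parents agree with the maximal probability $1-\delta$, where $\delta:=|X-X'|/2$. If they agree, we call the event {\em matched}. We construct a function $\rho$ with values in $[0,1]$, with $|x-x'|\le2\rho(x,x')$ and with limit $0$ at $(x^*,x^*)$, such that for some $\beta<1$
\begin{equation}\label{contr}
\E\rho(X_1,X_1')\le\beta\rho(x,x')\quad\text{whenever }\rho(x,x')<1\ .
\end{equation}

First let $\int p\,\nu(dp)=\infty$. Along the flow $\delta$ grows at most at rate $C_0\delta$, for some constant $C_0$. A matched event changes $\delta$ into $(1-p)\delta$, and any other event changes it into at most $(1-p)\delta+p$. Hence $e^{-C_0t}\delta_t$ is a supermartingale. The mean relative change of $\sqrt\delta$ in a $p$-event is at most
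\[ (1-\delta)\sqrt{1-p}+\delta\sqrt{1-p+p/\delta}-1\ \le\ \min\big(0,\sqrt\delta-p/2\big)\ . \]
So there is an $a>0$ such that, for $\delta\le a$ and small $\eps$, its $\nu$-integral over $[\eps,1)$ is below $-1-C_0$. Thus $e^t\sqrt{\delta_t}$ is a supermartingale until $\delta$ exceeds $a$, and
\[ \E\sqrt{\delta_1}\le e^{-1}\sqrt{\delta_0}+e^{C_0}\delta_0/a\ . \]
This is at most $\sqrt{\delta_0}/2$ if $\delta_0$ is below some $a'\le1$. We take $\rho:=\min(\sqrt{\delta/a'},1)$.

Now let $\int p\,\nu(dp)<\infty$. We use Hilbert's projective distance
\[ d(x,x'):=\max_{i,j}\log\frac{x_ix_j'}{x_i'x_j}\ , \]
with $d:=\infty$ if a coordinate vanishes. Note that $(x_i-x_i')^+\le d(x,x')\,x_i$ for probability vectors. Non-negative matrices with positive diagonal do not expand $d$. By Birkhoff's theorem \cite{Bi}, a matrix with entries in $[m_1,m_2]$, $m_1>0$, contracts $d$ by the factor $(m_2-m_1)/(m_2+m_1)$.

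Up to normalization, the flow acts by the matrices $e^{sA}$, and an event with a parent of type $i$ acts by ${\rm Id}+q\mathbf 1e_i$, where $\mathbf 1$ is the column of ones. Multiply these matrices over the time interval $[0,1]$, using only the matched events. The product dominates $e^A$ entrywise. Its row sums are at most $e^{\max w}\prod(1+q)$, with the product taken over all points of $\Psi$ up to time $1$, and this is a.s.\ finite. So the contraction factor $\Gamma$ of the matrix product satisfies $\E\Gamma\le\beta_0<1$, uniformly in $x,x',\eps$.

An unmatched event with parent types $i,i'$ moves the two copies by the $d$-distances $\log(1+q/X_{t-}(i))$ and $\log(1+q/X_{t-}'(i'))$. Let $\Sigma_t$ be the sum of these distances up to time $t$, and put $d_t:=d(X_t,X'_t)$. The triangle inequality gives
\[ d_t\le d_0+\Sigma_t\ ,\qquad d_1\le\Gamma d_0+\Sigma_1\ . \]
Unmatched $p$-events with first parent type $i$ occur at a rate of at most $d_tX_t(i)\,\nu(dp)$, and likewise for the second parent. Therefore, for $0<a\le1$,
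\[ \E[\Sigma_t\wedge a]\le c(a)\int_0^t\big(d_0+\E[\Sigma_s\wedge a]\big)\,ds\ ,\qquad c(a):=2\,\#\mathcal T\int(q\wedge a)\,\nu(dp)\ . \]
Gronwall's inequality yields $\E[d_1\wedge a]\le(\beta_0+e^{c(a)}-1)d_0$. Since $c(a)\to0$ as $a\to0$, we obtain \eqref{contr} for $\rho:=\min(d/a,1)$ with small $a$.

(iii) Choose $\eta$ such that $\rho\le1/2$ when both arguments are within $\eta$ of $x^*$, and take $T$ and $c$ from \eqref{access}. If $\rho(x,x')=1$, independent copies satisfy $\E\rho(X_T,X_T')\le1-c^2/2$. If $\rho(x,x')<1$, the coupling from (ii) gives $\E\rho(X_T,X_T')\le\beta\rho(x,x')$, because by \eqref{contr} the sequence $\rho(X_k,X_k')$ is a supermartingale. Hence $P_T$ contracts the seminorm $\sup|\varphi(x)-\varphi(x')|/\rho(x,x')$ by a factor smaller than one. Iteration proves the inequality, and we may let $\eps\to0$.

An invariant distribution exists by compactness. It is unique by the inequality, and \eqref{access} shows that $x^*$ lies in its support.
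\end{proof}

From now on $X_0$ has distribution $\pi$ and $Z_0=uX_0$. In a finite population the whole sample is marked iff all its ancestors at time $0$ are marked. The equilibrium type frequencies of the finite populations converge in law to $\pi$, by uniqueness. Hence the generating functions of the numbers of ancestors converge. This defines $K_n(t)$ and $\tau_n$, and gives
\begin{equation}\label{dual}
\E\big[u^{K_n(t)}\big]=\E\big[|Z_t|^n\big]\ ,\qquad \E\big[(1-u)^{K_n(t)}\big]=\E\big[(1-|Z_t|)^n\big]\ ,
\end{equation}
together with $\P(\tau_n\le t)=\P(K_n(t)=1)$.

We normalize $h$ by $\max_ih_i=1$ and put $H:=1/\min_ih_i$. In state $x$ let
\[ V_i:=\frac{h_i}{x\cdot h}\in[1/H,H]\ . \]
The generator of $X$ maps the smooth function $\log(x\cdot h)$ to
\[ \lambda-x\cdot w+\int\E_U[\log(1-p+pV_i)]\,\nu(dp)\ . \]
Integration with respect to $\pi$ proves \eqref{load}. Since $\E[V]=1$ and $V\in[1/H,H]$, Jensen's inequality gives $0\le L<\infty$, and \eqref{rate} gives $L<\mu$. If $w$ is non-constant, then so is $h$. As $\pi$ charges strictly positive vectors, $V$ is then not a.s.\ equal to $1$, and $L>0$.

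\section{Approximating the decline of a family}

We measure the marked family by
\[ F:=\frac{Z\cdot h}{X\cdot h}\qquad\text{and}\qquad Y:=-\log(Z\cdot h)\ge0\ . \]
Both $F$ and $|Z|$ lie in $[e^{-Y},He^{-Y}]$. Let $\zeta\le\infty$ be the time at which $Y$ explodes. From then on $Z=0$.

The drift in \eqref{SDE} makes $Z\cdot h$ and $X\cdot h$ grow at the same rate $\lambda-X\cdot w$, so it does not affect $F$. A $p$-event changes $F$ by
\begin{equation}\label{jumpF}
\Delta F=p_i(\chi-F)\ ,\qquad p_i:=\frac{qV_i}{1+qV_i}\ .
\end{equation}
Thus the generator $\mathcal L$ of \eqref{SDE} acts on functions of $F$ by
\[ \mathcal L\phi(F)=\int\E_U[\phi(F+\Delta F)-\phi(F)]\,\nu(dp)\ . \]
We have $p_i\ge p/H$, $|p_i-pV_i|\le Cp^2$, $\E_U[V_i(\chi-F)]=0$ and $\E_U|\chi-F|\le CF$. Hence
\begin{equation}\label{meanF}
|\E_U\Delta F|\le Cp^2F\ .
\end{equation}
For $r\ge0$ define
\[ G(r):=\int\min(p,p^2e^r)\,\nu(dp)\ \ge\ G(0)>0\ . \]
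The next two lemmas do not require \eqref{sigma}.

\begin{Lemma}\label{lyap}
{\rm (a)} Let $0<\eps<1$ and $\gamma<\int(1-(1+q/H)^{-\eps})\,\nu(dp)$. Then $\mathcal LF^\eps\le-\gamma F^\eps$ for all sufficiently small $F>0$.

{\rm (b)} There are $c>0$ and $f_0\in(0,1/2)$ such that $\mathcal L\sqrt F\le-cG(Y)\sqrt F$ for $0<F\le f_0$.
\end{Lemma}

\begin{proof}
We have $\mathcal LF^\eps=F^\eps\int I_\eps(p)\,\nu(dp)$ with $I_\eps(p):=\E_U[(1+\Delta F/F)^\eps-1]$. Concavity and \eqref{meanF} give $I_\eps(p)\le Cp^2$. The ratio $1+\Delta F/F$ is at most $1/(1+q/H)$ for an unmarked parent. For a marked parent, which has probability $|Z|\le HF$, it is at most $1/F$. So
\[ I_\eps(p)\le-(1-HF)\big(1-(1+q/H)^{-\eps}\big)+HF^{1-\eps}\ . \]
Use the first bound for $p<p_1$ and the second for $p\ge p_1$. Letting $F\to0$ and then $p_1\to0$ proves (a).

For $F\le1/2$ a marked parent gives $\Delta F/F\ge pe^Y/(2H^2)$, and it has probability at least $e^{-Y}$. The inequality $\sqrt{1+y}-1\le y/2$ holds for $y\ge-1$, and for $y\ge0$ the difference of the two sides is at least $c\min(y,y^2)$. With \eqref{meanF} we get
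\[ I_{1/2}(p)\le Cp^2-c\min(p,p^2e^Y)\ . \]
Thus $\int I_{1/2}\,d\nu\le C-cG(Y)$. By (a) this integral is also below a negative constant for small $F$. A convex combination of the two bounds gives (b).
\end{proof}

\begin{Lemma}\label{trans}
Almost surely $F_t\to0$ or $F_t\to1$. Moreover, there are $a_0$ and $C$ such that for all $a\ge a_0$
\begin{align}
&\E\int_0^\zeta G(Y_s)1_{\{a\le Y_s\le a+1\}}\,ds\le C\ ,\label{green}\\
&\E\,\#\Big\{k\in\mathbb N_0:\inf_{[k,k+1]}Y<a<\sup_{[k,k+1]}Y\Big\}\le C\ .\label{cross}
\end{align}
\end{Lemma}

\begin{proof}
(i) By Lemma \ref{lyap}(b) and localization, for some $c_0>0$ the process $e^{c_0t}\sqrt{F_t}$ is a supermartingale as long as $F$ stays in $[0,f_0]$. Started from $F\le\eta$, the process $F$ therefore leaves $[0,f_0]$ with probability at most $\sqrt{\eta/f_0}$, and otherwise tends to $0$. The same holds for $1-F$.

For $F\in[\eta,1-\eta]$ we use $e^y-1\ge y+(y^+)^2/2$, \eqref{jumpF} and \eqref{meanF} to get
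\[ \mathcal Le^{\beta F}\ge e^{\beta F}\big(c\eta^3\beta^2-C\beta\big)\ , \]
which is at least $1$ for large $\beta$. So $F$ leaves $[\eta,1-\eta]$ a.s. Letting $\eta\to0$ proves the first claim.

(ii) Let $a$ be so large that $f:=He^{-a}\le f_0$. The Meyer--It\^o formula \cite[Ch.~IV]{Pr} for the concave function $y\mapsto y\wedge\sqrt f$ gives, for $t<\zeta$,
\[ 0\le\sqrt{F_t\wedge f}\le\sqrt f+\int_0^t1_{\{F_{s-}\le f\}}\,d\sqrt{F_s}\ . \]
After localization, Lemma \ref{lyap}(b) yields
\[ c\,\E\int_0^\zeta G(Y_s)\sqrt{F_s}\,1_{\{F_s\le f\}}\,ds\le\sqrt f\ . \]
If $a\le Y_s\le a+1$, then $f/(eH)\le F_s\le f$. This proves \eqref{green}.

(iii) Start in a state with $Y\ge a$, so that $F\le He^{-a}$. Since $Y_t<a$ implies $F_t>e^{-a}$, the supermartingale from (i) shows that
\[ \P(Y_t<a\text{ for some }t\ge T)\le\sqrt{He^{-a}/f_0}+\sqrt He^{-c_0T}\le\tfrac12 \]
if $a_0$ and $T$ are large. Put $\eta_0':=0$ and
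\[ \eta_j:=\inf\{t\ge\eta_{j-1}':Y_t\ge a\}\ ,\qquad \eta_j':=\inf\{t\ge\eta_j+T:Y_t<a\}\ . \]
By the strong Markov property the expected number of finite $\eta_j$ is at most $2$. Each interval counted in \eqref{cross} meets one of the sets $[\eta_j,\eta_j+T]\cup\{\eta_j'\}$, and \eqref{cross} follows.
\end{proof}

Next we write down the equation for $Y$. A $p$-event changes $Y$ by
\begin{equation}\label{jumpY}
\Delta Y=\xi-\chi\log(1+qh_ie^Y)\ ,\qquad\xi:=\log(1+q)\ .
\end{equation}
Since $e^{-(Y+\Delta Y)}\le e^{-Y}+p$, we have
\begin{equation}\label{jumpbound}
-\log(1+pe^Y)\le\Delta Y\le\xi\ .
\end{equation}
For the rest of this section we assume \eqref{sigma}. Let $\tilde S$ and $\tilde J$ be the compensated sums of the terms $\xi$ and $\chi\log(1+qh_ie^Y)$ in \eqref{jumpY}. Then $\tilde S$ is a centred L\'evy process with variance $\sigma^2t$. The numbers $Z(i)h_ie^Y$ add up to one, and
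\[ \bar g:=\int\E_U[\Delta Y]\,\nu(dp)=\sum_iZ(i)h_ie^Y\,g(Y+\log h_i)\ \in\ [\,g(Y-\log H),\,g(Y)\,]\ . \]
It\^o's formula gives, for $t<\zeta$,
\begin{equation}\label{Yeq}
Y_t=Y_0+M_t-\tilde J_t+\int_0^t(\bar g_s-L)\,ds\ ,
\end{equation}
where
\[ M_t:=\tilde S_t+\int_0^t\big(X_s\cdot w-\E[X_0\cdot w]\big)\,ds\ . \]

We split off a martingale from $M$ by Gordin's method \cite{Go}. By Proposition \ref{erg} the function
\[ \varphi(x):=\int_0^\infty\big(\E_x[X_t\cdot w]-\E[X_0\cdot w]\big)\,dt \]
is bounded. The variables
\[ D_{k+1}:=M_{k+1}-M_k+\varphi(X_{k+1})-\varphi(X_k)\ ,\quad k\ge0\ , \]
are identically distributed martingale differences. The conditional variance of $D_{k+1}$ given the past is a bounded function of $X_k$. Put
\begin{equation}\label{hatsigma}
\hat\sigma^2:=\E[D_1^2]=\lim_{t\to\infty}\frac{\mathbf{Var}(M_t)}t\ .
\end{equation}
This is positive, because $\tilde S_1$ is unbounded and $D_1-\tilde S_1$ is bounded.

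We also need some properties of $g$. With $\psi(y):=\log(1+y)-y/(1+y)$,
\begin{equation}\label{gprime}
g'(r)=e^{-r}\int\psi(qe^r)\,\nu(dp)\ .
\end{equation}
From $0\le y\psi'(y)\le2\psi(y)$ we get $|g''|\le g'$. Hence $g'$ varies by a factor of at most $e$ on intervals of length one, and $g'(r)\le e\,g(r)$ for $r\ge1$. For $r\ge0$ and $p\le1/2$ the integrand defining $g$ is at most $\min(q,q^2e^r/2)$, and the part $p>1/2$ contributes at most a constant. Therefore
\begin{equation}\label{gG}
g(r)\le CG(r)\ ,\quad r\ge0\ .
\end{equation}

The choice of $\kappa$ changes $b_n$ and $s_n^2$ only by additive constants, so we may assume $\kappa\ge a_0\vee1$. Define
\[ \theta(r):=\frac1{g(r\vee\kappa)-L}\ ,\qquad B(r):=\int_\kappa^r\theta(y)\,dy\ . \]
The function $B$ is increasing and concave, its derivative $\theta$ is bounded and Lipschitz, and $B(\log n)=b_n$. On $[\kappa,\infty)$ both $\theta$ and $|\theta'|=g'\theta^2$ vary by bounded factors on intervals of length one. Finally let
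\[ Y^*:=-\log\min\big(Z\cdot h,(X-Z)\cdot h\big)\ . \]

\begin{Prop}\label{approx}
Assume \eqref{sigma}. If $B(\infty)<\infty$, then a.s.\ $Y_t^*=\infty$ for all large $t$. If $B(\infty)=\infty$, then a.s.
\[ \sup_{k\in\mathbb N}\Big|B(Y_k^*)-k-\sum_{j<k}\theta(Y_j^*)D_{j+1}\Big|<\infty\ . \]
\end{Prop}

\begin{proof}
By Lemma \ref{trans} and symmetry it suffices to argue on the event $\{F_t\to0\}$. There $Y_t\to\infty$, and $Y_t^*=Y_t$ for large $t$. For $\phi\ge0$ write
\[ \|\phi\|:=\sum_{j\ge0}\ \sup_{[\kappa+j,\kappa+j+1]}\phi\ . \]
From \eqref{green} we have
\begin{equation}\label{green2}
\E\int_0^\zeta G(Y_s)\phi(Y_s)1_{\{Y_s\ge\kappa\}}\,ds\le C\|\phi\|\ .
\end{equation}
If $B(\infty)<\infty$, then $\|1/G\|<\infty$ by \eqref{gG}. So $Y$ spends only a finite time in $[\kappa,\infty)$, and $\zeta<\infty$. This is the first claim.

Let $B(\infty)=\infty$. It\^o's formula and \eqref{Yeq} give, for $t<\zeta$,
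\begin{equation}\label{ito}
\begin{split}
B(Y_t)=B(Y_0)+t+\int_0^t\theta(Y_{s-})\,dM_s&+\int_0^t\big(\theta(Y_s)(\bar g_s-L)-1\big)\,ds\\
&-\int_0^t\theta(Y_{s-})\,d\tilde J_s-W_t\ ,
\end{split}
\end{equation}
where
\[ W_t:=\sum_{s\le t}\big(\theta(Y_{s-})\Delta Y_s-B(Y_s)+B(Y_{s-})\big) \]
is increasing. In steps (i)--(iii) we show that the last three terms in \eqref{ito} stay bounded on $[0,\zeta)$. It suffices to bound, respectively, the total variation, the predictable quadratic variation and the compensator. Their densities are bounded while $Y\le\kappa+1$, and on our event $Y$ spends only a finite time there. So we may assume $Y\ge\kappa+1$.

(i) We have
\[ |\theta(Y)(\bar g-L)-1|=\theta(Y)|\bar g-g(Y)|\le C\theta(Y)g'(Y)\le CG(Y)|\theta'(Y)|\ . \]
Since $\|\,|\theta'|\,\|<\infty$, the time integral is finite by \eqref{green2}.

(ii) The predictable quadratic variation of $\tilde J$ has a density of at most $Hv(Y)$, where
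\[ v(r):=e^{-r}\int\log^2(1+qe^r)\,\nu(dp)\ . \]
The ratio of $y\log(1+y)/(1+y)$ and $\psi(y)$ is bounded on $(0,\infty)$. So \eqref{gprime} gives $(e^rv(r))'\le Ce^rg'(r)$, that is
\[ v(r)\le e^{\kappa-r}v(\kappa)+C\int_\kappa^re^{y-r}g'(y)\,dy\ . \]
As $\theta$ is decreasing,
\[ \int_\kappa^\infty\theta^3v\,dr\le\theta(\kappa)^3v(\kappa)+C\int_\kappa^\infty\frac{g'(y)}{(g(y)-L)^3}\,dy<\infty\ . \]
The function $v$ also varies by a bounded factor on intervals of length one, hence $\|\theta^3v\|<\infty$. By \eqref{gG} we have $\theta^2v\le CG\theta^3v$, and \eqref{green2} applies.

(iii) We divide the jumps into three groups. A jump with $|\Delta Y|\le1$ adds at most $C|\theta'(Y)|(\Delta Y)^2$ to $W$. By \eqref{jumpbound},
\[ \int\E_U[(\Delta Y)^2\wedge1]\,\nu(dp)\le\sigma^2+He^{-Y}\int\min(1,p^2e^{2Y})\,\nu(dp)\le CG(Y)\ . \]
So these jumps are controlled as in (i).

A jump with $\Delta Y>1$ adds at most $\xi(\theta(Y)-\theta(Y+\xi))$. By telescoping, $\|\theta-\theta(\cdot+\xi)\|\le(\xi+2)\theta(\kappa)$. By \eqref{green2} and $G\ge G(0)$, the expected total contribution of these jumps is at most $C\int_{\{\xi>1\}}\xi^2\,d\nu<\infty$.

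A jump with $j<-\Delta Y\le j+1$, $j\ge1$, requires a marked parent and $p\ge e^{j-Y}/2$. The rate of such jumps is at most
\[ He^{-Y}\nu\big(p\ge e^{j-Y}/2\big)\le2He^{-j}\int_{\{p\ge e^{-Y}\}}p\,\nu(dp)\le2He^{-j}G(Y)\ . \]
Each of them adds at most $(j+1)(\theta(Y-j-1)-\theta(Y))$. By \eqref{green2} their expected total contribution is at most $C\sum_j(j+2)^2e^{-j}<\infty$.

(iv) We have shown that $B(Y_t)-t-\int_0^t\theta(Y_{s-})\,dM_s$ is bounded on $[0,\zeta)$. As $B(\infty)=\infty$, this excludes $\zeta<\infty$.

It remains to discretize the integral. Let $\omega_k$ be the oscillation of $\theta(Y)$ on $[k,k+1]$. Then
\[ \omega_k=\int_\kappa^\infty|\theta'(a)|\,1_{\{\inf_{[k,k+1]}Y<a<\sup_{[k,k+1]}Y\}}\,da\ , \]
so $\sum_k\omega_k<\infty$ a.s.\ by \eqref{cross}. Replace the integrand $\theta(Y_{s-})$ on $(k,k+1]$ by $\theta(Y_k)$. The error consists of a term with total variation at most $C\sum_k\omega_k$ and a martingale with predictable quadratic variation at most $\sigma^2\sum_k\omega_k^2$. Both converge. Finally, summation by parts gives
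\[ \Big|\sum_{j<k}\theta(Y_j)\big(\varphi(X_{j+1})-\varphi(X_j)\big)\Big|\le C\Big(1+\sum_j\omega_j\Big)\ . \]
So we may replace $M_{j+1}-M_j$ by $D_{j+1}$.
\end{proof}

\section{Proof of the main results}

The frequency $m_t:=\min(|Z_t|,1-|Z_t|)$ of the smaller family lies in $[e^{-Y_t^*},He^{-Y_t^*}]$. By \eqref{dual},
\begin{equation}\label{mono}
\E\big[u^{K_n(t)}+(1-u)^{K_n(t)}\big]=\E\big[(1-m_t)^n+m_t^n\big]\ .
\end{equation}
For $u=1/2$ the left-hand side lies between $\P(\tau_n\le t)$ and $1-\P(\tau_n>t)/2$. Hence, with this value of $u$,
\begin{equation}\label{sandwich}
\begin{split}
\P(\tau_n\le t)&\le\E\big[\exp(-ne^{-Y_t^*})\big]+2^{-n}\ ,\\
\P(\tau_n>t)&\le2\,\E\big[\min(1,Hne^{-Y_t^*})\big]\ .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{LLN}]
The claims about $L$ were proved in Sec.~2. In view of \eqref{sandwich} it suffices to show that $Y_t^*/t\to\mu-L$ in probability. By symmetry we consider $Y_t/t$ on the event $\{F_t\to0\}$.

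First let $\mu<\infty$. Then there is dust, and \eqref{jumpY} gives
\[ Y_t=Y_0+S_t-\int_0^t(\lambda-X_s\cdot w)\,ds-J_t\ , \]
where $S$ and $J$ are the uncompensated sums of the two terms in \eqref{jumpY}. The subordinator $S$ satisfies $S_t/t\to\mu$. By Proposition \ref{erg} and the ergodic theorem, the integral divided by $t$ tends to $L$. The compensator of $J$ has a density of at most
\[ He^{-Y}\int\log(1+qe^Y)\,\nu(dp)=H(\mu-g(Y))\ , \]
which tends to $0$ on our event. By Lenglart's inequality, $J_t/t\to0$ in probability on this event, and the claim follows.

Now let $\mu=\infty$. As $\eps\downarrow0$,
\[ \frac1\eps\int\big(1-(1+q/H)^{-\eps}\big)\,\nu(dp)\ \uparrow\ \int\log(1+q/H)\,\nu(dp)\ge\frac\mu H=\infty\ . \]
So for any $\gamma>0$, Lemma \ref{lyap}(a) provides $\eps,f_1>0$ with $\mathcal LF^\eps\le-\eps\gamma F^\eps$ for $0<F\le f_1$. For each integer $k$, the process $(e^{\gamma t}F_t)^\eps$, started at time $k$ and stopped when $F$ exceeds $f_1$, is a non-negative supermartingale. Hence it is a.s.\ bounded. On $\{F_t\to0\}$ this gives $\liminf_tY_t/t\ge\gamma$, and $\gamma$ was arbitrary.
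\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
If $B(\infty)<\infty$, then $b_n$ and $s_n$ are bounded, and $(\tau_n)$ is tight by Proposition \ref{approx} and \eqref{sandwich}. So let $B(\infty)=\infty$.

(i) We first replace the weights $\theta(Y_j^*)$ by deterministic ones. Put
\[ \phi:=\theta\circ B^{-1}\ ,\qquad I(t):=\int_0^t\phi(s)^2\,ds\ . \]
The function $\phi$ is bounded and decreasing. The substitution $s=B(r)$ shows that $I(b_n)=s_n^2$.

The martingale in Proposition \ref{approx} has $L^2$-bounded increments, so it is $o(k)$ a.s. Thus $B(Y_k^*)/k\to1$ a.s. Given $0<\eps<1$, both $\theta(Y_j^*)$ and $\phi(j)$ therefore lie between $\phi((1+\eps)j)$ and $\phi((1-\eps)j)$ for large $j$. It follows that a.s.
\begin{equation}\label{weights}
\begin{split}
\sum_{j<k}\big(\theta(Y_j^*)-\phi(j)\big)^2&\le\sum_{j<k}\Big(\phi((1-\eps)j)^2-\phi((1+\eps)j)^2\Big)+O(1)\\
&\le\Big(\frac1{1-\eps}-\frac1{1+\eps}\Big)I(k)+O(1)\ .
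\end{split}
\end{equation}
We shall also use that $B$ is increasing and Lipschitz. So $Y^*-\log n$ has the same sign as $B(Y^*)-b_n$, and
\begin{equation}\label{lip}
|Y^*-\log n|\ge|B(Y^*)-b_n|/\theta(\kappa)\ .
\end{equation}

(ii) Let $\int_1^\infty g^{-3}dr<\infty$, that is $I(\infty)<\infty$. Then $\sum_j\theta(Y_j^*)^2<\infty$ a.s.\ by \eqref{weights}. The martingale in Proposition \ref{approx} converges, and $\sup_k|B(Y_k^*)-k|<\infty$ a.s. Apply \eqref{sandwich} and \eqref{lip} at the times $t=\lfloor b_n\rfloor\pm l$ with a large integer $l$. This proves that $(\tau_n-b_n)$ is tight.

(iii) Let $I(\infty)=\infty$. By \eqref{weights} and Lenglart's inequality,
\[ B(Y_k^*)=k+\sum_{j<k}\phi(j)D_{j+1}+o_P\big(\sqrt{I(k)}\big)\ . \]
The chain $(X_j)$ is stationary and ergodic, so the Ces\`aro means of the conditional variances of the $D_{j+1}$ converge a.s.\ to $\hat\sigma^2$. By summation by parts, the same holds for their means with the decreasing, non-summable weights $\phi(j)^2$. Lindeberg's condition holds because the $D_j$ are identically distributed and the weights are bounded. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives
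\[ \frac{B(Y_k^*)-k}{\sqrt{I(k)}}\ \stackrel d\to\ \hat\sigma\mathcal N\ , \]
where $\mathcal N$ is standard normal.

Fix $x\in\mathbb R$ and put $t_n:=\lfloor b_n+xs_n\rfloor$. Since $s_n\to\infty$ and $s_n^2\le Cb_n$, we have $t_n\to\infty$ and $I(t_n)=s_n^2+O(s_n)$. Hence
\[ \frac{B(Y_{t_n}^*)-b_n}{s_n}\ \stackrel d\to\ x+\hat\sigma\mathcal N\ . \]
By \eqref{lip}, $|Y_{t_n}^*-\log n|\to\infty$ in probability, and $\P(Y_{t_n}^*>\log n)\to\P(\hat\sigma\mathcal N\le x)$. Now \eqref{mono} yields, for each $u\in(0,1)$,
\begin{equation}\label{limu}
\E\big[u^{K_n(t_n)}+(1-u)^{K_n(t_n)}\big]\to\P(\hat\sigma\mathcal N\le x)\ .
\end{equation}

Subtract this relation for $u=1/2$ from the one for $u=1/3$. The difference $(1/3)^k+(2/3)^k-2^{1-k}$ vanishes for $k=1$ and is positive for $k\ge2$. Therefore $\P(K_n(t_n)=k)\to0$ for each $k\ge2$. With this, \eqref{limu} becomes
\[ \P(\tau_n\le t_n)=\P(K_n(t_n)=1)\to\P(\hat\sigma\mathcal N\le x)\ , \]
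which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delay}]
Apply Theorem \ref{CLT} to $\tau_n$ and, with $L=0$ and the same $\kappa$, to $\tau_n^0$. The two centering constants differ by $d_n$. Because $L>0$, the quantity $s_n^2$ and its neutral counterpart are both at most $Cd_n$. Hence
\[ \tau_n-\tau_n^0=d_n+O_P\big(1+\sqrt{d_n}\big)\ . \]
It remains to note that $d_n\to\infty$ if \eqref{test} holds, and that $d_n$ is bounded otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{length}]
(i) Fix $t$. For $s\le t$ we define $V_i$ and $F_s$ as before, but with $h$ replaced by $h^s:=e^{(t-s)A}\mathbf 1$. The ratios of the entries of $h^s$ are bounded for $s\le t$. The drift in \eqref{SDE} again leaves $F$ unchanged, and the jumps are again given by \eqref{jumpF}. Moreover $F_0=u$ and $F_t=|Z_t|$. Since there is dust, we obtain $F_s=u\hat R_se^{\hat J_s}$, where
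\[ \hat R_s:=\prod\frac1{1+qV_i}\ ,\qquad\hat J_s:=\sum\chi\log\Big(1+\frac{qV_i}{F}\Big)\ . \]
Here the product and the sum run over the events up to time $s$, and $F$ is taken just before the event. Put $R_t:=\hat R_t$, which does not depend on $u$.

As long as $\hat J<1$ we have $F\le eu$. So $\hat J\wedge1$ grows at an expected rate of at most $C\int\min(eu,q)\,\nu(dp)$, which tends to $0$ with $u$. Hence $|Z_t|/u\to R_t$ in probability as $u\to0$. Taking $u=y/n$ in \eqref{dual} gives
\[ \E\big[e^{-yK_n(t)/n}\big]\to\E\big[e^{-yR_t}\big]\ ,\quad y>0\ . \]
This proves the convergence in distribution.

(ii) Since $\E_U[V_i]=1$ and $q/(1+q)=p$, Jensen's inequality gives, for almost all $s<t$,
\[ \frac d{ds}\E[\hat R_s]=-\E\Big[\hat R_s\int\E_U\Big[\frac{qV_i}{1+qV_i}\Big]\,\nu(dp)\Big]\ge-\mu_1\E[\hat R_s]\ . \]
For constant $w$ we have $V_i=1$, and equality holds. Otherwise $h^s=\mathbf 1+(t-s)w+o(t-s)$ is non-constant for $s<t$ close to $t$. The inequality is strict for these $s$, because $\hat R_s>0$ and $X_s$ is strictly positive with positive probability. Thus $\E[R_t]>e^{-\mu_1t}$.

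(iii) For non-constant $w$, Fatou's lemma gives
\[ \liminf_{n\to\infty}\frac{\ell_n}n\ge\int_0^\infty\E[R_t]\,dt>\frac1{\mu_1}\ . \]
In the neutral case any two lineages merge at rate $\Lambda((0,1))$, so
\[ \E[K_n(t);K_n(t)\ge2]\le2\,\E[K_n(t)-1]\le2ne^{-\Lambda((0,1))t}\ . \]
Dominated convergence gives $\ell_n^0/n\to1/\mu_1$, and the last claim follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BLW} E. Baake, U. Lenz, A. Wakolbinger, The common ancestor type distribution of a $\Lambda$-Wright--Fisher process with selection and mutation. {\em Electron. Commun. Probab.} 21 (2016).
\bibitem{BE} N. H. Barton, A. M. Etheridge, The relation between reproductive value and genetic contribution. {\em Genetics} 188 (2011), 953--973.
\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem. {\em Trans. Amer. Math. Soc.} 85 (1957), 219--227.
\bibitem{CMC} B. Charlesworth, M. T. Morgan, D. Charlesworth, The effect of deleterious mutations on neutral molecular variation. {\em Genetics} 134 (1993), 1289--1303.
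\bibitem{CHV} F. Cordero, S. Hummel, G. V\'echambre, $\Lambda$-Wright--Fisher processes with general selection and opposing environmental effects: fixation and coexistence. arXiv:2112.10560.
\bibitem{CV} F. Cordero, G. V\'echambre, Distance to stationarity and open set recurrence for ergodic processes on the unit interval with a Bernstein or a Siegmund dual. arXiv:2507.07587.
\bibitem{DGP} A. Depperschmidt, A. Greven, P. Pfaffelhuber, Tree-valued Fleming--Viot dynamics with mutation and selection. {\em Ann. Appl. Probab.} 22 (2012), 2560--2615.
\bibitem{EGT} A. M. Etheridge, R. C. Griffiths, J. E. Taylor, A coalescent dual process in a Moran model with genic selection, and the lambda coalescent limit. {\em Theor. Popul. Biol.} 78 (2010), 77--92.
\bibitem{Fo} C. Foucart, The impact of selection in the $\Lambda$-Wright--Fisher model. {\em Electron. Commun. Probab.} 18 (2013); erratum 19 (2014).
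\bibitem{GIM} A. Gnedin, A. Iksanov, A. Marynych, On $\Lambda$-coalescents with dust component. {\em J. Appl. Probab.} 48 (2011), 1133--1151.
\bibitem{GS} A. Gonz\'alez Casanova, C. Smadi, On $\Lambda$-Fleming--Viot processes with general frequency-dependent selection. {\em J. Appl. Probab.} 57 (2020), 1162--1197.
\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes. {\em Soviet Math. Dokl.} 10 (1969), 1174--1176.
\bibitem{Gr} M. Grieshammer, Genealogical distance under selection. arXiv:1804.07917.
\bibitem{Gri} R. C. Griffiths, The $\Lambda$-Fleming--Viot process and a connection with Wright--Fisher diffusion. {\em Adv. Appl. Probab.} 46 (2014), 1009--1035.
\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. {\em Probab. Theory Related Fields} 149 (2011), 223--259.
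\bibitem{HH} P. Hall, C. C. Heyde, {\em Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{KSW} G. Kersting, J. Schweinsberg, A. Wakolbinger, The size of the last merger and time reversal in $\Lambda$-coalescents. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 1527--1555.
\bibitem{KW} G. Kersting, A. Wakolbinger, On the time to absorption in $\Lambda$-coalescents. arXiv:1712.07553; {\em Adv. Appl. Probab.} 50(A) (2018), 177--190.
\bibitem{KMC} M. Kimura, T. Maruyama, J. F. Crow, The mutation load in small populations. {\em Genetics} 48 (1963), 1303--1312.
\bibitem{KN} S. M. Krone, C. Neuhauser, Ancestral processes with selection. {\em Theor. Popul. Biol.} 51 (1997), 210--237.
\bibitem{LP} Z. Li, F. Pu, Strong solutions of jump-type stochastic equations. {\em Electron. Commun. Probab.} 17 (2012).
\bibitem{Mo} M. M\"ohle, Asymptotic results for coalescent processes without proper frequencies and applications to the two-parameter Poisson--Dirichlet coalescent. {\em Stochastic Process. Appl.} 120 (2010), 2159--2173.
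\bibitem{Pi} J. Pitman, Coalescents with multiple collisions. {\em Ann. Probab.} 27 (1999), 1870--1902.
\bibitem{Pr} P. E. Protter, {\em Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2005.
\bibitem{Sa} S. Sagitov, The general coalescent with asynchronous mergers of ancestral lines. {\em J. Appl. Probab.} 36 (1999), 1116--1125.
\end{thebibliography}

\end{document}
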